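\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Sweepouts, minimal $2$--spheres and Ricci flow]
{Sweepouts, minimal $2$--spheres and Ricci flow in $3$--manifolds of
bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed $3$--manifold of bounded geometry and volume $V$ can be swept
out by surfaces of area at most a constant times $V$. It is shown that
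prescribing the genus of these surfaces can make the area exponential.
For every closed orientable $3$--manifold and every $h$, metrics of
bounded geometry are constructed in which each sweepout of genus at most
$h$ contains a surface of area at least $e^{cV}$. On the $3$--sphere, an
explicit family of such metrics is given in which every minimal
$2$--sphere, embedded or not, has area at least $e^{cV}$, although there
are embedded minimal tori of bounded area. The Ricci flow of these
metrics stays smooth until it shrinks to a round point, and it takes time
at least $e^{cV}$ to do so. Hence none of the three quantities is bounded
by a polynomial in the volume. All of the examples come from one metric
on the product of a torus and an interval, modeled on Sol. Some questions
about upper bounds are raised.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much area is needed to sweep out a $3$--manifold by surfaces of a
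given genus? To make the question precise, suppose $M$ is a closed
Riemannian $3$--manifold with sectional curvatures between $-1$ and $1$
and injectivity radius at least $1$. We call such a metric
\emph{normalized}, and we measure its size by its volume $V$. When $M$ is
the $3$--sphere there are two companion questions. By the theorem of
L.~Simon and F.~Smith \cite{smith,cd}, $M$ contains an embedded minimal
$2$--sphere; how large can the smallest one be? By the work of G.~Perelman
\cite{p3} and of T.~Colding and W.~Minicozzi \cite{cm}, the Ricci flow of
$M$ becomes extinct in finite time; how long can this take? Compactness of
the set of normalized metrics of bounded volume gives, in each case, a
bound by some function of $V$. The problem is to decide whether that
function can be a polynomial.

If the genus is left free, then a linear bound holds. After L.~Guth's
width--volume inequality \cite{guth}, P.~Glynn-Adey and Y.~Liokumovich
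\cite{gl} showed that a lower bound on Ricci curvature gives a sweepout,
and so an embedded minimal surface, of area at most $C\max(V,V^{2/3})$;
see also S.~Sabourau \cite{sab}. These constructions do not control the
genus. For positive Ricci curvature, Liokumovich and X.~Zhou \cite{lz}
obtain sweepouts of genus at most three and area at most $CV^{2/3}$. In
the other direction, L.~Ambrozio and R.~Montezuma \cite{am} showed that
the width defined by $2$--spheres is unbounded on Berger spheres of unit
volume. Those metrics collapse, so they leave the normalized case open. We
show that for normalized metrics all three quantities can be exponential
in $V$.

In Sections 2 and 3 we fix terminology and construct the examples. The
basic piece is a \emph{neck}: a product of a torus and an interval, of
length about $2m$, in which every level torus has area one. Curves that
are short at the two ends of the neck have length about $e^m$ in its
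middle. Inserting a neck changes neither the topology of a manifold nor
the bounds on its local geometry, and it adds only about $2m$ to the
volume.

In Section 4 we consider sweepouts. We prove that for every closed
orientable $3$--manifold and every $h$ there are normalized metrics of
arbitrarily large volume in which every sweepout of genus at most $h$
contains a surface of area at least $e^{cV}$ (Theorem \ref{t:sweep}). The
necks are placed around the components of a link. A surface of small area
cannot cut any of them along a meridian, and a surface of small genus
cannot separate many components of the link from many others.

A large width does not by itself prevent a small minimal surface. In
Section 5 we show that in the $3$--sphere with a single neck,
\emph{every} minimal $2$--sphere has area at least $e^{cV}$, including
those that are immersed, branched or of high index (Theorem
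\ref{t:sphere}). The level tori of the neck are minimal and have bounded
area, so the proof has to use that the genus is zero. It does so through
the vanishing of the flux of a Killing field across every closed curve.

In Section 6 we run the Ricci flow on the same metrics. The flow remains
smooth until it shrinks to a round point, and this takes time at least
$e^{cV}$ (Theorem \ref{t:flow}). The reason is that the metrics are
invariant under a Seifert fibration whose base has area bounded below and
exponentially small Euler characteristic. Our results are lower bounds
only. We prove no matching upper bounds, and we list this and related
questions in Section 7.

The closest earlier results known to us are combinatorial. In the
layered-triangulations of a solid torus of W.~Jaco and J.~H.~Rubinstein
\cite{jr}, the size of the meridional disk can grow like a Fibonacci
sequence in the number of tetrahedra; a neck uses the same growth in a
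Riemannian setting. S.~King \cite{king} found triangulations of the
$3$--sphere whose $1$--skeleta contain links of exponential bridge number,
and J.~Hass, J.~Snoeyink and W.~Thurston \cite{hst} found polygonal unknots
that bound only exponentially complicated embedded disks. Long product
regions were used to constrain sweepouts by Hass, A.~Thompson and Thurston
\cite{htt}. The rank condition in Section 4 is of the kind used to define
the rank-width of a graph \cite{os}. The flux formula of Section 5 is
classical (see \cite{kks}), and the evolution of the base of a circle
action, used in Section 6, is studied by J.~Lott \cite{lott} and by Lott
and N.~\v Se\v sum \cite{ls}.

\section{Bounded geometry, sweepouts and minimal spheres}

Manifolds are smooth and connected, and $3$--manifolds are orientable. A
family of metrics has \emph{bounded geometry} if there is a common bound
on the absolute values of their sectional curvatures and a common positive
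lower bound on their injectivity radii. Multiplying all the metrics by one
constant then makes them normalized. This changes volumes, areas and Ricci
flow times by constant factors, so we work with families of bounded
geometry and rescale at the end.

\vspace{.125in}\noindent{\it Sweepouts.} A \emph{sweepout of genus at most
$h$} of a closed $3$--manifold $M$ is a family of partitions
$M=U_t\sqcup\Sigma_t\sqcup W_t$, $0\le t\le1$, such that
\begin{enumerate}
\item the sets $\{(p,t):p\in U_t\}$ and $\{(p,t):p\in W_t\}$ are open in
$M\times[0,1]$, and $U_0=W_1=\emptyset$;
\item each $\Sigma_t$ is either a finite graph with smooth edges or,
outside a finite set, a smooth embedded surface;
\item for a dense set of $t$, $\Sigma_t$ is a closed orientable embedded
surface, and the genera of its components add up to at most $h$.
\end{enumerate}
The definition is meant to be generous. It includes the level sets of a
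Morse function whose regular levels have genus at most $h$, the families
of Heegaard surfaces of genus at most $h$ running from one spine to the
other, and the images of these under families of diffeomorphisms. In
particular, it includes the sweepouts of the $3$--sphere used in the
Simon--Smith theorem.

\vspace{.125in}\noindent{\it Minimal spheres.} A \emph{minimal sphere} in
$M$ is a nonconstant, weakly conformal, harmonic map $f:S^2\to M$. It is
an immersion away from finitely many branch points. Lengths and areas on
$S^2$ are measured in the induced metric, so area is counted with
multiplicity. We need two standard facts.

The first is the monotonicity formula \cite{simon}. For a family of
metrics of bounded geometry there is $a_0>0$ such that
\begin{equation}\label{e:mono}
\area f^{-1}\bigl(B(p,1)\bigr)\ge a_0
\end{equation}
for every minimal sphere $f$ and every point $p$ of its image.

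The second is the flux formula. Let $K$ be a Killing field with dual
$1$--form $K^\flat$. Since $f$ is harmonic and $\nabla K^\flat$ is
skew-symmetric, $f^*K^\flat$ is coclosed. The Hodge star on $1$--forms
depends only on the conformal structure, so $*f^*K^\flat$ is a smooth
closed form on all of $S^2$. Thus there is a smooth function $\psi_K$ on
$S^2$ with
\begin{equation}\label{e:flux}
d\psi_K=*f^*K^\flat,\qquad |d\psi_K|\le |K|\circ f .
\end{equation}

\section{Necks}

Let $\T=\R^2/\Z^2$, with standard coordinates $\theta_1,\theta_2$, and let
$e_1,e_2$ be the standard basis of $H_1(\T)=\Z^2$. Put
$\phi=(1+\sqrt5)/2$ and introduce the orthonormal linear coordinates
\[
x=\frac{\phi\,\theta_1+\theta_2}{\sqrt{1+\phi^2}},\qquad
y=\frac{-\theta_1+\phi\,\theta_2}{\sqrt{1+\phi^2}} .
\]
Their axes are the eigenlines of the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. For $u\in\R$
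let
\[
G_u=e^{2u}dx^2+e^{-2u}dy^2 .
\]
This is a flat metric of area one on $\T$, and $G_0$ is the square torus.
We write $|v|_u$ for the $G_u$--length of a vector $v$.

\begin{lem}\label{l:lattice}
Every nonzero $v\in\Z^2$ satisfies $|x(v)y(v)|\ge1/\sqrt5$. In particular,
$|v|_u^2\ge2/\sqrt5$ for all $u$. Also, $|e_1|_u\ge e^u/2$.
\end{lem}

\begin{proof}
For $v=(p,q)$ we have $x(v)y(v)=(q^2+pq-p^2)/\sqrt5$, and the numerator is
a nonzero integer. The second statement follows from
$|v|_u^2\ge2|x(v)y(v)|$, and the third from $x(e_1)>1/2$.
\end{proof}

Fix a smooth nondecreasing function $\sigma$ with $\sigma(s)=0$ for
$s\le0$ and $\sigma(s)=s$ for $s\ge1$. Fix also a smooth function $\tau$
with $\tau(z)=|z|$ for $|z|\ge1$ and $0\le\tau(z)\le1$ for $|z|\le1$. For
$m\ge10$, the \emph{neck} $N_m$ is $\T\times[-m-2,m+2]$ with the metric
\[
dz^2+G_{u(z)},\qquad u(z)=\sigma\bigl(m+1-\tau(z)\bigr).
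\]
The neck has volume $2m+4$, and the derivatives of $u$ are bounded
independently of $m$. We single out three parts of it.
\begin{itemize}
\item On the two \emph{collars}, $|z|\ge m+1$, we have $u=0$ and the
metric is a flat product.
\item On the \emph{band}, $|z|\le1$, we have $u\ge m$.
\item On the \emph{Sol part}, $-m\le z\le-1$, we have $u=z+m+1$. Here we
use $u\in[1,m]$ as the height, and the metric is
$du^2+e^{2u}dx^2+e^{-2u}dy^2$.
\end{itemize}

Next, fix a smooth nondecreasing function $a$ on $[0,1]$ with
$a(r)=2\pi r$ near $0$ and $a(r)=1$ near $1$. The \emph{cap} is the solid
torus obtained from $\T\times[0,1]$ by collapsing the $\theta_1$--circles
at $r=0$, with the metric
\[
dr^2+a(r)^2d\theta_1^2+d\theta_2^2 .
\]
Its meridian is $e_1$, and near its boundary it is a flat product.

\vspace{.125in}\noindent{\bf Examples.}
\begin{enumerate}
\item \emph{The sphere $S_m$.} Attach a cap to the bottom of $N_m$, and
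attach to the top a cap with the roles of $\theta_1$ and $\theta_2$
exchanged. The result $S_m$ is a $3$--sphere of volume $2m+O(1)$. The
function $z$ extends over the caps so that $z+m+3$ is the distance from
the lower core circle. The translations of $\T$ act on $S_m$ by
isometries. The level sets of $z$ form a sweepout of genus one by surfaces
of area at most one. The level tori in the neck all have the same area and
constant mean curvature, so they are minimal.

\item \emph{Necks around a link.} Let $K_1\cup\dots\cup K_k$ be a link in
a closed $3$--manifold $M$. Choose a metric on $M$ in which the $K_i$ are
the cores of disjoint copies of the cap, and the metric is a flat product
near the boundary of each copy. Cut $M$ along these boundaries and insert
a copy of $N_m$ at each cut, gluing by the identity of $\T$. This gives a
metric $g_m$ on $M$, of volume $2km+O(1)$. We write $B_i$ for the solid
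torus made up of the $i$th cap and the $i$th neck.
\end{enumerate}

\begin{lem}\label{l:bounded}
In each of these examples, the metrics obtained by varying $m$ have
bounded geometry.
\end{lem}

\begin{proof}
Outside the necks the metric does not depend on $m$. In a neck the
curvature operator is diagonal in the coordinates $x,y,z$, and the three
coordinate planes have curvatures $(u')^2$ and $\pm u''-(u')^2$. So the
curvature is bounded. By Lemma \ref{l:lattice}, each point of a level
torus is the center of an embedded flat disk of a fixed radius. The
metrics on levels at distance at most one are uniformly comparable. Hence
unit balls have volume bounded below, and the theorem of Cheeger, Gromov
and Taylor \cite{cgt} bounds the injectivity radius from below.
\end{proof}

\section{Sweepouts of bounded genus}

We first choose a link for Example (2).

\begin{lem}\label{l:link}
For any positive integers $n$ and $k$ there is an oriented link
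$K_1\cup\dots\cup K_k$ in the $3$--ball such that, for any two disjoint
$n$--element subsets $I,J$ of $\{1,\dots,k\}$, the matrix
$\bigl(\lk(K_i,K_j)\bigr)_{i\in I,\,j\in J}$ is nonsingular.
\end{lem}

\begin{proof}
Any integers $\ell_{ij}$, $i<j$, are the linking numbers of the closure of
a pure braid; take a product of powers of the standard generators. Regard
the $\ell_{ij}$ as variables. As $I$ and $J$ are disjoint, the $n^2$
entries of the matrix are distinct variables, so its determinant is a
nonzero polynomial. Some integer point lies off the zero sets of these
finitely many polynomials.
\end{proof}

Given $M$ and $h$, put
\[
n=2h+1,\qquad k=4n-1 .
\]
Place the link of Lemma \ref{l:link} in a ball in $M$, with its caps
inside that ball, and let $g_m$ be the metrics of Example (2). Every closed
curve in $B_i$ is null-homologous in $M$. Its \emph{winding number} is its
class in $H_1(B_i)=\Z$. If $c\subset B_i$ and $c'\subset B_j$ have winding
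numbers $w$ and $w'$, and $i\ne j$, then
\begin{equation}\label{e:lk}
\lk(c,c')=ww'\lk(K_i,K_j).
\end{equation}

Fix a sweepout of genus at most $h$. Let $I(t)$ be the set of indices $i$
such that $B_i\cap U_t$ contains a closed curve of nonzero winding number.
Define $J(t)$ in the same way with $W_t$ in place of $U_t$. A closed curve
is compact, so condition (1) in the definition of a sweepout gives
\begin{equation}\label{e:semi}
I(t)\subset I(s)\ \text{ and }\ J(t)\subset J(s)
\quad\text{for all $s$ near $t$.}
\end{equation}
The next two lemmas show that small area makes these sets large, while
small genus does not allow both of them to be large.

\begin{lem}\label{l:cover}
If $\area(\Sigma_t)<e^m$, then $I(t)\cup J(t)=\{1,\dots,k\}$.
\end{lem}

\begin{proof}
Fix $i$. The band in the $i$th neck has width two. By Sard's theorem and
the coarea formula, it contains a level torus $T$ that meets $\Sigma_t$
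either in a finite set, or transversely in finitely many disjoint circles
of total length less than $e^m/2$.

If none of these circles is essential in $T$, then $T\setminus\Sigma_t$
contains a closed curve in the class $e_2$. Suppose one of them is
essential. Its class is primitive, and by Lemma \ref{l:lattice} it is not
$\pm e_1$. So it has nonzero winding number, and so does a nearby parallel
curve in $T\setminus\Sigma_t$. In both cases $B_i\setminus\Sigma_t$
contains a closed curve of nonzero winding number. Being connected, this
curve lies in $U_t$ or in $W_t$.
\end{proof}

\begin{lem}\label{l:rank}
There is no $t$ for which $|I(t)|\ge2n$ and $|J(t)|\ge2n$.
\end{lem}

\begin{proof}
Suppose there is. By \eqref{e:semi} we may assume that $\Sigma_t$ is a
closed orientable surface of total genus at most $h$. Choose disjoint
$n$--element sets $I\subset I(t)$ and $J\subset J(t)$. Choose closed curves
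of nonzero winding number $c_i\subset B_i\cap U_t$ for $i\in I$, and
$c'_j\subset B_j\cap W_t$ for $j\in J$.

Each $c_i$ bounds a $2$--chain in $M$ transverse to $\Sigma_t$. The part of
this chain in the closure of $U_t$ is a homology from $c_i$ to a cycle on
$\Sigma_t$. So the classes of the $c_i$ in $H_1(M\setminus W_t;\Q)$ lie in
the image of $H_1(\Sigma_t;\Q)$, which has dimension at most $2h<n$. Hence
these classes are linearly dependent. Intersection with a $2$--chain
bounded by $c'_j$ is a linear function on $H_1(M\setminus W_t;\Q)$, and its
value on $c_i$ is $\lk(c_i,c'_j)$. It follows that the matrix
$\bigl(\lk(c_i,c'_j)\bigr)$ is singular. By \eqref{e:lk}, this contradicts
the choice of the link.
\end{proof}

\begin{thm}\label{t:sweep}
Suppose $M$ is a closed orientable $3$--manifold and $h\ge0$. There are a
constant $c>0$ and normalized metrics on $M$, of arbitrarily large volume
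$V$, in which every sweepout of genus at most $h$ has a member of area at
least $e^{cV}$.
\end{thm}

\begin{proof}
Suppose every member of a sweepout of $(M,g_m)$ of genus at most $h$ has
area less than $e^m$. By \eqref{e:semi}, the sets
\[
\{t:|I(t)|\ge2n\}\quad\text{and}\quad\{t:|J(t)|\ge2n\}
\]
are open in $[0,1]$. They are disjoint by Lemma \ref{l:rank}. Since
$k=4n-1$, they cover $[0,1]$ by Lemma \ref{l:cover}. Now $I(0)=\emptyset$
and $J(1)=\emptyset$, so $0$ lies in the second set and $1$ lies in the
first. This contradicts the connectedness of $[0,1]$.

Thus some member has area at least $e^m$. The volume of $g_m$ is
$2km+O(1)$, and the theorem follows from Lemma \ref{l:bounded} on
rescaling and taking $m$ large.
\end{proof}

\section{Minimal spheres}

Throughout this section $f:S^2\to S_m$ is a minimal sphere of area $\A$.
At an unbranched point mapped into the neck, let $\nu_1,\nu_2,\nu_3$ be
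the components of a unit normal in the orthonormal frame
$e^{-u}\partial_x,\ e^{u}\partial_y,\ \partial_z$.

\subsection{Level curves}

We begin by showing that $f$ cannot stay in one end of $S_m$.

\begin{lem}\label{l:cross}
The image of $f$ meets both caps. Hence it meets every level torus of the
neck.
\end{lem}

\begin{proof}
Put $w=z\circ f$, and suppose that its maximum $z_0$ is less than $m+2$.
The image of $f$ is not contained in the lower core circle, so $z$ is
smooth near the level $z_0$. Since $f$ is conformal and harmonic,
$\Delta w$ is the trace of $\Hess z$ on the tangent plane of the surface.

In the lower cap, $\Hess z=aa'\,d\theta_1^2\ge0$, and so $\Delta w\ge0$. In
the neck, $\Hess z=u'(e^{2u}dx^2-e^{-2u}dy^2)$, and so
\[
|\Delta w|=|u'|\,|\nu_2^2-\nu_1^2|\le|u'|(1-\nu_3^2)=|u'|\,|\nabla w|^2 .
\]
Hence $\Delta w\ge-C|\nabla w|^2$ near the set where $w=z_0$, for some
$C>0$. This inequality is conformally invariant. It therefore holds for
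the round metric on $S^2$, and by continuity it holds at the branch points
as well. So $e^{Cw}$ is subharmonic near the set where it is largest, and
the strong maximum principle shows that $w$ is constant.

Then $f$ is a harmonic map from $S^2$ to a flat torus. It lifts to a pair
of harmonic functions, so it is constant, which is a contradiction. Thus
$f$ meets the upper cap. The same argument applied to $-z$ shows that it
meets the lower cap.
\end{proof}

We now restrict attention to the Sol part. For $1<s<m$, let
$\Gamma(s)\subset S^2$ be the preimage of the level torus $u=s$ of the Sol
part. By the coarea formula, the integral of the length of $\Gamma(s)$
with respect to $s$ is at most $\A$. So every open subinterval of $(1,m)$
of length one contains a regular value $s$ for which $\Gamma(s)$ has length
at most $\A$. Put
\[
d=(m-9)/4 .
\]
We can choose six such values $s_1<\dots<s_6$ with
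\begin{equation}\label{e:gaps}
s_2-s_1,\ \ s_3-s_2,\ \ s_5-s_4,\ \ s_6-s_5\ \ge\ d,
\qquad s_4-s_3\ge2 .
\end{equation}
Write $\Gamma_i=\Gamma(s_i)$, and let $P_{ij}\subset S^2$ be the preimage of
the region between the levels $s_i$ and $s_j$. It is a compact planar
surface, possibly disconnected, with boundary $\Gamma_i\cup\Gamma_j$. From
the form of the metric,
\begin{equation}\label{e:var}
\int_{\Gamma_i}|dx|\le\A e^{-s_i},\qquad
\int_{\Gamma_i}|dy|\le\A e^{s_i}.
\end{equation}

\begin{lem}\label{l:exact}
If $2\sqrt5\,\A^2<e^d$, then the forms $f^*dx$ and $f^*dy$ are exact on
$P_{25}$.
\end{lem}

\begin{proof}
The first homology of a planar surface is generated by its boundary
curves. So it is enough to show that each component $\gamma$ of
$\Gamma_2\cup\Gamma_5$ is mapped to the zero class in $H_1(\T)$. Let $v$ be
the class of $f(\gamma)$.

The curve $\gamma$ separates its component of the planar surface $P_{16}$.
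Hence $v=v_1+v_6$, where $v_i$ is the class of a union of suitably
oriented components of $\Gamma_i$. By \eqref{e:var},
\[
|x(v_6)|\le\A e^{-s_6},\qquad
|y(v_6)|\le|y(v)|+|y(v_1)|\le2\A e^{s_5},
\]
and
\[
|y(v_1)|\le\A e^{s_1},\qquad
|x(v_1)|\le|x(v)|+|x(v_6)|\le2\A e^{-s_2}.
\]
So both $|x(v_1)y(v_1)|$ and $|x(v_6)y(v_6)|$ are at most
$2\A^2e^{-d}<1/\sqrt5$. Lemma \ref{l:lattice} gives $v_1=v_6=0$.
\end{proof}

\subsection{The area estimate}

The next lemma concerns only maps to the plane. For a smooth function
$\xi$ on $P_{25}$ write $\|\xi\|_i=\int_{\Gamma_i}|d\xi|$.

\begin{lem}\label{l:wind}
Suppose $\xi,\eta$ are smooth functions on $P_{25}$ with
$d\xi\wedge d\eta\ge0$ everywhere. Then
\[
\int_{P_{34}}d\xi\wedge d\eta\ \le\
\|\xi\|_5\bigl(\|\eta\|_3+\|\eta\|_4\bigr)
+\|\eta\|_2\bigl(\|\xi\|_3+\|\xi\|_4\bigr).
\]
\end{lem}

\begin{proof}
Let $\Phi=(\xi,\eta)$, and orient each $\Gamma_i$ as the boundary of the
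part of $S^2$ below it. For $2\le i\le5$, let $n_i(q)$ be the total
winding number of $\Phi(\Gamma_i)$ about $q=(q_1,q_2)\in\R^2$. It is
defined for almost every $q$.

The Jacobian of $\Phi$ is nonnegative. So for $i<j$ and almost every $q$,
the difference $n_j(q)-n_i(q)$ is the number of preimages of $q$ in
$P_{ij}$. Thus $n_2\le n_3\le n_4\le n_5$ almost everywhere, and
\[
\int_{P_{34}}d\xi\wedge d\eta=\int_{\R^2}(n_4-n_3).
\]
The integrand on the right vanishes wherever $n_2=n_5=0$. If
$n_5(q)\ne0$, then the vertical line through $q$ meets $\Phi(\Gamma_5)$. If
$n_2(q)\ne0$, then the horizontal line through $q$ meets $\Phi(\Gamma_2)$.
Hence, up to a null set, the integrand is supported in
\[
\bigl(\xi(\Gamma_5)\times\R\bigr)\ \cup\
\bigl(\R\times\eta(\Gamma_2)\bigr).
\]
The sets $\xi(\Gamma_5)$ and $\eta(\Gamma_2)$ have measure at most
$\|\xi\|_5$ and $\|\eta\|_2$, respectively.

Now $|n_i(q)|$ is at most the number of points of $\Gamma_i$ at which
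$\eta=q_2$, and the integral of this number with respect to $q_2$ is
$\|\eta\|_i$. So the integral of $|n_i|$ over $\xi(\Gamma_5)\times\R$ is at
most $\|\xi\|_5\|\eta\|_i$. In the same way, its integral over
$\R\times\eta(\Gamma_2)$ is at most $\|\eta\|_2\|\xi\|_i$. Adding these
bounds for $i=3,4$ gives the lemma.
\end{proof}

\begin{thm}\label{t:sphere}
There is a constant $c_0>0$ such that, for all $m\ge10$, every minimal
sphere in $S_m$ has area at least $c_0e^{m/8}$. Hence there are a constant
$c>0$ and normalized metrics on $S^3$, of arbitrarily large volume $V$, in
which every minimal sphere has area at least $e^{cV}$.
\end{thm}

\begin{proof}
If $2\sqrt5\,\A^2\ge e^d$, then there is nothing to prove. Otherwise, by
Lemma \ref{l:exact}, we may regard $x$ and $y$ as functions on $P_{25}$.

The fields $\partial_x$ and $\partial_y$ generate translations of $\T$, so
they are Killing fields on the whole of $S_m$. Let $\psi$ and $\chi$ be the
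functions that \eqref{e:flux} associates with them. On $P_{25}$,
\[
d\psi=e^{2u}*dx,\qquad d\chi=e^{-2u}*dy .
\]
If $dA$ is the area form, it follows that
\begin{equation}\label{e:jac}
dx\wedge d\psi=(1-\nu_1^2)\,dA,\qquad
dy\wedge d\chi=(1-\nu_2^2)\,dA .
\end{equation}
Both forms are nonnegative, and their sum is at least $dA$.

Since $|\partial_x|=e^u$ and $|\partial_y|=e^{-u}$, we get from
\eqref{e:flux} and \eqref{e:var} that
\[
\|x\|_i,\ \|\chi\|_i\le\A e^{-s_i},\qquad
\|\psi\|_i,\ \|y\|_i\le\A e^{s_i}.
\]
Apply Lemma \ref{l:wind} to the pair $(\xi,\eta)=(x,\psi)$ and to the pair
$(\xi,\eta)=(\chi,-y)$. By \eqref{e:gaps}, the right side of the lemma is
in each case at most
\[
2\A^2e^{s_4-s_5}+2\A^2e^{s_2-s_3}\le4\A^2e^{-d}.
\]
Adding the two inequalities and using \eqref{e:jac}, we obtain
\[
\area(P_{34})\le8\A^2e^{-d}.
\]

By Lemma \ref{l:cross}, the image of $f$ has a point at height
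$(s_3+s_4)/2$. As $s_4-s_3\ge2$, the unit ball about this point lies
between the levels $s_3$ and $s_4$. So \eqref{e:mono} and Lemma
\ref{l:bounded} give $\area(P_{34})\ge a_0$, with $a_0$ independent of $m$.
Therefore $\A^2\ge a_0e^d/8$, which proves the first statement. The second
follows on rescaling, since $S_m$ has volume $2m+O(1)$.
\end{proof}

Genus zero was used twice: in Lemma \ref{l:exact}, and for the existence
of the single-valued functions $\psi$ and $\chi$. The level tori show that
it cannot be dropped.

\section{Ricci flow}

We consider the Ricci flow $\partial_tg=-2\Ric$ of a metric on $S^3$ that
is invariant under the standard action of $\T$. The metrics $S_m$ are of
this kind. By uniqueness of solutions, the action remains isometric along
the flow. Let $[0,t_*)$ be the maximal interval on which the flow is
smooth. The finite extinction theorem \cite{p3,cm} shows that
$t_*<\infty$.

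We use the following consequence of Perelman's canonical neighborhood
theorem (\cite[12.1]{p1} and \cite[1.5]{p2}; see also \cite{kl}). Suppose
a Ricci flow on a closed orientable $3$--manifold becomes singular in
finite time and does not have positive sectional curvature at any earlier
time. Then there are times $t_i$ and points $p_i$ such that suitable
rescalings of $g(t_i)$, based at $p_i$, converge smoothly to the round
cylinder $S^2\times\R$.

We also use R.~Hamilton's theorem \cite{ham}. If the Ricci curvature is
positive at some time, then as $t\to t_*$ the volume tends to zero and the
metrics, rescaled to have volume one, converge smoothly to a metric of
constant curvature. In this case we say that the flow \emph{shrinks to a
round point}.

\begin{prop}\label{p:round}
The Ricci flow of a $\T$--invariant metric on $S^3$ shrinks to a round
point at time $t_*$.
\end{prop}

\begin{proof}
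If not, then we have rescalings converging to the cylinder as above. The
action gives a two-dimensional abelian algebra $\mathfrak a$ of Killing
fields. A Killing field is determined by its value and its covariant
derivative at one point. So, for each $i$, we may choose a basis of
$\mathfrak a$ that is orthonormal for the norm
\[
\bigl(|K(p_i)|^2+|\nabla K(p_i)|^2\bigr)^{1/2}
\]
of the rescaled metric. The second covariant derivative of a Killing field
is given by the curvature tensor applied to the field. Hence a subsequence
of these bases converges, on compact sets, to two linearly independent
commuting Killing fields on $S^2\times\R$.

The Killing algebra of the cylinder is $\mathfrak{so}(3)\oplus\R$, and
$\mathfrak{so}(3)$ has no two-dimensional abelian subalgebra. So one of the
limit fields has a nonzero translation part, and thus nonzero flux through
$S^2\times\{0\}$. For large $i$, some element of $\mathfrak a$ therefore
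has nonzero flux through an embedded $2$--sphere in $(S^3,g(t_i))$. But
this sphere separates $S^3$, and a Killing field has zero divergence. This
is a contradiction.
\end{proof}

In particular, no surgery is needed, and $t_*$ is the extinction time. To
estimate it, let $v=(p,q)\in\Z^2$ be primitive, with $p$ and $q$ both
nonzero. The circle subgroup of $\T$ in the direction $v$ defines a Seifert
fibration of $S^3$. Its base $\mathcal O_v$ is a $2$--sphere with cone
points of orders $|p|$ and $|q|$, and so has orbifold Euler characteristic
$1/|p|+1/|q|$. Let $A_v(t)$ be the area of $\mathcal O_v$ in the quotient
of the metric $g(t)$.

\begin{prop}\label{p:base}
For every $\T$--invariant metric on $S^3$ and every such $v$,
\[
t_*\ \ge\ \frac{A_v(0)}{4\pi\bigl(1/|p|+1/|q|\bigr)} .
\]
\end{prop}

\begin{proof}
Write the metric as $g=\bar g+e^{2\omega}\vartheta^2$. Here $\bar g$ is the
quotient metric, $\omega$ is a smooth function on the orbifold
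$\mathcal O_v$, and $\vartheta$ is a connection form, with curvature $F$.
On horizontal vectors the Ricci tensor is given by the standard formula
(see \cite{lott})
\[
\Ric_{ab}=\overline{\Ric}_{ab}-\bar\nabla_a\bar\nabla_b\omega
-\bar\nabla_a\omega\,\bar\nabla_b\omega
-\tfrac12e^{2\omega}F_{ac}F_b{}^{c}.
\]
The quotient metric evolves by $\partial_t\bar g_{ab}=-2\Ric_{ab}$; the
horizontal lifts change by vertical vectors, and these do not contribute.
Take the trace and integrate over $\mathcal O_v$. The Laplacian term
integrates to zero, and the Gauss--Bonnet theorem for orbifolds gives
\[
\frac{dA_v}{dt}=-4\pi\Bigl(\frac1{|p|}+\frac1{|q|}\Bigr)
+\int_{\mathcal O_v}\Bigl(|\bar\nabla\omega|^2
+\tfrac12e^{2\omega}F_{ab}F^{ab}\Bigr)
\ \ge\ -4\pi\Bigl(\frac1{|p|}+\frac1{|q|}\Bigr).
\]
By Proposition \ref{p:round}, the metrics $g(t)$ are bounded by multiples
of $g(0)$ that tend to zero as $t\to t_*$. Hence $A_v(t)\to0$. Integrating
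the inequality from $0$ to $t_*$ gives the proposition.
\end{proof}

\begin{thm}\label{t:flow}
There is a constant $c_1>0$ such that, for all $m\ge10$, the Ricci flow of
$S_m$ is smooth for time at least $c_1e^m$. Hence there are a constant
$c>0$ and normalized metrics on $S^3$, of arbitrarily large volume $V$,
whose extinction time is at least $e^{cV}$.
\end{thm}

\begin{proof}
Let $v=(p,q)$ be a shortest nonzero vector of $\Z^2$ for the metric $G_m$.
It is primitive. The torus has area one, so Minkowski's theorem gives
$|v|_m\le2$. Hence $|x(v)|\le2e^{-m}$, and then Lemma \ref{l:lattice} gives
$|y(v)|\ge e^m/(2\sqrt5)$. Since
\[
p=\frac{\phi\,x(v)-y(v)}{\sqrt{1+\phi^2}},\qquad
q=\frac{x(v)+\phi\,y(v)}{\sqrt{1+\phi^2}},
\]
both $|p|$ and $|q|$ are at least $e^m/10$.

The area of the base is the integral over $S_m$ of the reciprocal of the
length of the fiber. The region $m-1\le u\le m$ of the Sol part has volume
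one, and the fibers in it have length at most $2e$. So $A_v(0)\ge1/(2e)$.
By Proposition \ref{p:base},
\[
t_*\ \ge\ \frac{1}{2e}\cdot\frac{e^m}{80\pi}.
\]
The second statement follows from Lemma \ref{l:bounded} on rescaling.
\end{proof}

\section{Questions}

We have shown that the three quantities of the introduction are at least
exponential in the worst case. Our methods say nothing about how much
larger they might be.

\begin{ques}
Does every normalized metric of volume $V$ on $S^3$ have a sweepout by
$2$--spheres of area at most $e^{CV}$, for a universal constant $C$?
\end{ques}

A positive answer would show that Theorem \ref{t:sphere} is sharp up to
the constant in the exponent. By the estimate of \cite{cm} for the
extinction time in terms of the width, it would do the same for Theorem
\ref{t:flow}.

Theorem \ref{t:sweep} holds for every genus, whereas Theorem
\ref{t:sphere} concerns only spheres. Our examples all contain small
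minimal tori, so they cannot answer the following.

\begin{ques}
For each $h\ge1$, are there normalized metrics on $S^3$, of arbitrarily
large volume $V$, in which every closed minimal surface of genus at most
$h$ has area at least $e^{cV}$?
\end{ques}

Finally, Theorem \ref{t:sweep} shows that a sweepout of polynomial area
must be allowed to have a genus that grows with the volume.

\begin{ques}
How fast must $h(V)$ grow if every normalized metric of volume $V$ on
$S^3$ is to have a sweepout of genus at most $h(V)$ and of area polynomial
in $V$?
\end{ques}

\end{document}
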